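\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\VC}{V_{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Determinant Criterion for Exact Nonuniqueness\\
in the Interior Radon Problem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

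\begin{document}
\maketitle

\begin{abstract}
Let $D_0\Subset D$ be bounded open convex sets in $\R^n$, and let $1\le k\le n-1$. We determine when a nonzero smooth function with compact support in $D$ can have integral zero over every $k$-plane that meets $D_0$. No symmetry or boundary regularity is assumed. The only obstruction is a polynomial family of hyperplanes, of some degree $d$, that alternately misses the convex hull of the support and meets $D_0$ at $2d+2$ parameter values. Equivalently, it is the vanishing of a determinant of Cauchy type. The answer is therefore the same for the X-ray transform and the hyperplane transform, and it is invariant under polarity. In the plane the criterion reduces to the ellipse criterion of H\"agg. For homothetic tetrahedra with a common centroid it gives the sharp ratio $1/3$.
\end{abstract}

In the interior problem of tomography, a function supported in a domain $D\subset\R^n$ is to be determined from its integrals over the $k$-planes that meet a smaller domain $D_0$. The case $k=1$ is the X-ray transform and the case $k=n-1$ is the Radon transform. Radial functions show that uniqueness fails for concentric balls (see \cite[Section~VI.4]{Natterer}), and hence for any two domains separated by an ellipsoid.

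Boman proved that ellipsoids are forced in the limiting case of a Radon transform supported on the tangent planes of a convex body \cite{BomanI,BomanII}. H\"agg \cite{Hagg} then solved the planar problem: for convex $D_0$ and $D$ in $\R^2$, uniqueness fails exactly when an ellipse fits between them. His proof uses a Hardy space on the circle of directions, and he asked for a substitute in higher dimensions, as well as for the criterion for the X-ray transform. We give a necessary and sufficient condition for all $n$, all $k$ and all convex pairs.

Let $V$ be the space of real affine functions on $\R^n$, and let $\VC$ be its complexification. We identify them with $\R^N$ and $\C^N$, where $N=n+1$, and write $|\cdot|$ for the Euclidean norm. As usual, $D_0\Subset D$ means that $\overline{D_0}$ is a compact subset of $D$. For a nonempty open convex set $D_0$ and a compact convex set $K\supset D_0$, put
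\[
 \Gamma=\{\ell\in V:\ell>0\text{ on }K\},
 \qquad
 G=\{\ell\in V\setminus\{0\}:\ell(x)=0\text{ for some }x\in D_0\}.
\]
We abbreviate $\Gamma\cup(-\Gamma)$ to $\pm\Gamma$. Both $\pm\Gamma$ and $G$ are open and invariant under multiplication by nonzero real numbers. They describe the hyperplanes that miss $K$ (including the one at infinity) and the hyperplanes that meet $D_0$.

An \emph{alternating curve of degree $d$} for $(D_0,K)$ is a polynomial map $Z:\R\to V$ of degree at most $d$ for which there are real numbers
\begin{equation}\label{eq:interlace}
 s_0<t_0<s_1<t_1<\dots<s_d<t_d
\end{equation}
with $Z(s_i)\in\pm\Gamma$ and $Z(t_i)\in G$ for all $i$. We call $(D_0,K)$ \emph{admissible} if it has no alternating curve of any degree.

\begin{theorem}[Determinant criterion]\label{thm:main}
Let $n\ge2$ and $1\le k\le n-1$, and let $D_0\Subset D$ be nonempty bounded open convex subsets of $\R^n$. The following are equivalent.
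\begin{enumerate}
\item[(i)] Some nonzero $u\in C_c^\infty(D)$ has integral zero over every $k$-plane that meets $D_0$.
\item[(ii)] Some nonzero $u\in L^1(\R^n)$ with compact support in $D$ has integral zero over almost every $k$-plane that meets $D_0$.
\item[(iii)] The pair $(D_0,K)$ is admissible for some compact convex $K$ with $D_0\subset K\subset D$.
\item[(iv)] For some compact convex $K$ with $D_0\subset K\subset D$, one has
\begin{equation}\label{eq:det}
 \det\left[\frac{\ell_i(x_j)}{s_i-t_j}\right]_{i,j=0}^{d}\ne0
\end{equation}
for all $d\ge0$, all affine functions $\ell_i$ that are positive on $K$, all points $x_j\in D_0$, and all numbers as in \eqref{eq:interlace}.
\end{enumerate}
In particular, whether \textup{(i)} holds does not depend on $k$.
\end{theorem}

\begin{remark}[Ellipsoids]\label{rem:ellipsoid}
If $D_0\subset E\subset K$ for a closed ellipsoid $E$, then $(D_0,K)$ is admissible. To see this, take $E$ to be the unit ball. The quadratic form $Q(\ell)=\ell(0)^2-|\nabla\ell|^2$ is positive on $\pm\Gamma$ and negative on $G$. For an alternating curve, the polynomial $Q\circ Z$ would have degree at most $2d$ and at least $2d+1$ changes of sign. Theorem~\ref{thm:main} says that this consequence of the existence of an ellipsoid is exactly what nonuniqueness requires.
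\end{remark}

\begin{remark}[Connected data sets]
Let $S\Subset D$ be connected and not contained in a hyperplane, for instance an arc of a helix in $\R^3$. A hyperplane meets $S$ if and only if it meets the convex hull of $S$. By Lemma~\ref{lem:transfer} below and continuity, condition (i) for the $k$-planes meeting $S$ is therefore equivalent to condition (i) for the interior of that hull.
\end{remark}

The proof has four parts. In Section~1, a function as in (i) is replaced by a homogeneous holomorphic function on the tube $V+i\Gamma$ whose boundary values are odd on $G$. This gives two opposite tubes joined along a real set, a configuration known from the Jost--Lehmann--Dyson problem for the light cone \cite{BMS,Vladimirov}. In Section~2, alternating curves are converted into analytic discs through the origin, and conversely. For sufficiency (Sections~3 and~4), we build a Stein domain out of analytic discs, adapting an idea of J\"oricke \cite{Joricke}, and solve a $\bar\partial$-equation on it. For necessity (Section~5), we use a convex family of totally real subspaces along which the holomorphic function is defined. Linear Riemann--Hilbert problems with values in these subspaces would continue it to the origin if there were an alternating curve. Section~6 contains the applications.

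We write $\mathbb D$ for the unit disc and $\T$ for its boundary. An \emph{analytic disc} is a continuous map $\Db\to\VC$ that is holomorphic in $\mathbb D$. For a smooth real scalar- or vector-valued function $\eta$ on $\T$, let
\[
 \mathcal S[\eta](z)=\frac{i}{2\pi}\int_\T\frac{\tau+z}{\tau-z}\,\eta(\tau)\,|d\tau|.
\]
This function is holomorphic in $\mathbb D$ and has imaginary part $\eta$ on $\T$. A \emph{Riemann domain} is a connected Hausdorff space $X$ with a local homeomorphism $\pi:X\to\VC$. Its boundary distance $\Delta(p)$ is the radius of the largest ball about $\pi(p)$ over which $\pi$ has a continuous section through $p$. Lifts to $X$ are always continuous, so two lifts of a map on a connected space coincide if they agree at one point. We use two classical theorems \cite{HormanderSCV,JP}. On the Riemann domain of existence of a holomorphic function, $-\log\Delta$ is plurisubharmonic. Conversely, a Riemann domain on which $-\log\Delta$ is plurisubharmonic is Stein.

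\section{The transfer to a tube domain}

In Sections~1--5 the sets $D_0\subset K$ are fixed, and
\[
 m=n-k,\qquad T=V+i\Gamma.
\]
Each $\zeta\in T$ has positive imaginary part on $K$. For a distribution $u$ supported in $K$ we may thus define the Fantappi\`e transform (cf.\ \cite{APS})
\[
 F_u(\zeta)=\langle u,\zeta^{-m}\rangle,\qquad \zeta\in T.
\]
It is holomorphic and positively homogeneous of degree $-m$.

\begin{lemma}[Oddness]\label{lem:transfer}
Let $u\ne0$ be smooth and supported in $K$. Then $F_u\not\equiv0$, and $F_u$ extends continuously to the nonconstant elements of $V$. For every $x\in\R^n$, the integrals of $u$ over all $k$-planes through $x$ vanish if and only if
\[
 F_u(\ell)+F_u(-\ell)=0\qquad\text{for all }\ell\in V\setminus\{0\}\text{ with }\ell(x)=0.
\]
\end{lemma}

\begin{proof}
If $\partial_j\zeta\ne0$, then $\zeta^{-m}$ is a constant multiple of $(\partial_j\zeta)^{-m-1}\partial_j^{m+1}(\zeta\log\zeta)$. Integration by parts gives the continuous extension. For $\Imag z>0$,
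\begin{equation}\label{eq:laplace}
 z^{-m}=c_m\int_0^\infty r^{m-1}e^{irz}\,dr,\qquad c_m=\frac{(-i)^m}{(m-1)!}.
\end{equation}
Let $\ell(y)=p-\omega\cdot y$ with $|\omega|=1$. Applying \eqref{eq:laplace} to $\ell+i\eps$ and letting $\eps\to0$, we get
\[
 F_u(\ell)=c_m\int_0^\infty r^{m-1}e^{irp}\,\widehat u(r\omega)\,dr.
\]
Hence $F_u\not\equiv0$. If $\ell(x)=0$, then $F_u(\ell)+F_u(-\ell)=c_m\Phi_x(\omega)$, where
\[
 \Phi_x(\omega)=\int_\R|r|^{m-1}e^{irx\cdot\omega}\,\widehat u(r\omega)\,dr
\]
is a smooth even function on $\mathbb S^{n-1}$. For a $k$-dimensional subspace $P$, Fourier inversion in $P^\perp$ gives
\[
 \int_{x+P}u=\frac1{2(2\pi)^m}\int_{\mathbb S^{n-1}\cap P^\perp}\Phi_x(\omega)\,d\omega.
\]
An even function is determined by its integrals over the great $(m-1)$-spheres. This is trivial for $m=1$ and is Funk's theorem otherwise \cite{Helgason}. The lemma follows.
\end{proof}

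\begin{lemma}[Return to $\R^n$]\label{lem:return}
Let $F\not\equiv0$ be holomorphic on $T$, positively homogeneous of degree $-m$, continuous on $T\cup G$, and odd on $G$. Suppose that, for some constants $C$ and $A$,
\begin{equation}\label{eq:growth}
 |F(\zeta)|\le C(1+|\zeta|)^A\bigl(1+\dist(\Imag\zeta,\partial\Gamma)^{-A}\bigr)\qquad(\zeta\in T).
\end{equation}
Then condition \textup{(i)} of Theorem~\ref{thm:main} holds for every open set $D\supset K$.
\end{lemma}

\begin{proof}
A holomorphic function on $T$ satisfying \eqref{eq:growth} is the Fourier--Laplace transform of a tempered distribution $g$ supported in the dual cone of $\Gamma$ \cite[\S26]{Vladimirov}. That cone is $\{(r,rx):r\ge0,\ x\in K\}$, and $g$ is homogeneous of degree $m-N$. On the half-space $r>0$, homogeneity means that
\[
 \langle g,\varphi\rangle=\int_0^\infty r^{m-1}\langle u,\varphi(r,r\,\cdot)\rangle\,dr
\]
for a distribution $u$ supported in $K$. The right-hand side defines a homogeneous distribution on all of $\R^N$. It differs from $g$ by a distribution supported at the origin and homogeneous of degree greater than $-N$, so it equals $g$. By \eqref{eq:laplace}, $F=F_u$ after $u$ is multiplied by a constant. In particular, $u\ne0$.

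Place the origin in $D_0$. Choose $\lambda<1$ and then a small closed ball $B$ about the origin so that
\begin{equation}\label{eq:room}
 \lambda\overline{D_0}+B\subset D_0,\qquad \lambda^{-1}(K+B)\subset D.
\end{equation}
Let $\varphi$ be a mollifier supported in $B$ with $u*\varphi\ne0$. For $\ell\in V$ and $\eps>0$,
\[
 F_{u*\varphi}(\ell+i\eps)=\int\varphi(y)\,F\bigl(\ell(\cdot+y)+i\eps\bigr)\,dy.
\]
If $\ell\ne0$ has a zero in $\lambda D_0$, then $\ell(\cdot+y)\in G$ for all $y\in B$. Hence $F_{u*\varphi}(\ell)+F_{u*\varphi}(-\ell)=0$. By Lemma~\ref{lem:transfer}, applied with $K+B$, the function $x\mapsto(u*\varphi)(\lambda x)$ satisfies (i).
\end{proof}

\section{From alternating curves to analytic discs}

\begin{lemma}[Determinants]\label{lem:det}
The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(D_0,K)$ is not admissible.
\item[(b)] For some $d$ there are numbers \eqref{eq:interlace} and a polynomial map $Z\not\equiv0$ of degree at most $d$ with $Z(s_i)\in\pm\Gamma\cup\{0\}$ and $Z(t_i)\in G\cup\{0\}$.
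\item[(c)] One of the determinants \eqref{eq:det} vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lagrange interpolation, the polynomial maps of degree at most $d$ with $Z(s_i)\in\R\ell_i$ are
\[
 Z(t)=\prod_{i=0}^d(s_i-t)\cdot\sum_{i=0}^d\frac{c_i\ell_i}{s_i-t},\qquad c_i\in\R.
\]
The function $Z(t_j)$ vanishes at $x_j$ exactly when $\sum_ic_i\ell_i(x_j)/(s_i-t_j)=0$. Thus (b) and (c) are equivalent. Clearly (a) implies (b). Conversely, take $d$ minimal in (b). If $Z$ vanished at $s_i$ or $t_i$, we could divide by the corresponding linear factor and delete both $s_i$ and $t_i$, which would lower $d$. So $Z$ is an alternating curve.
\end{proof}

For $(x,v,\kappa)$ in the convex set $D_0\times\Gamma\times\R$, define a real subspace of $\VC$ by
\[
 \Lambda(x,v,\kappa)=\{\xi+(\kappa+i)hv:\ \xi\in V,\ \xi(x)=0,\ h\in\R\}.
\]
It is the image of $V$ under the complex linear map
\begin{equation}\label{eq:A}
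 A\zeta=\zeta+(\kappa+i-1)\frac{\zeta(x)}{v(x)}\,v,\qquad \det A=\kappa+i.
\end{equation}
Separating the cases $h>0$, $h<0$ and $h=0$, we find
\begin{equation}\label{eq:W}
 \Lambda(x,v,\kappa)\setminus\{0\}\subset W:=T\cup(-T)\cup G.
\end{equation}
A smooth map $(x,v,\kappa):\T\to D_0\times\Gamma\times\R$ gives a family of subspaces $\Lambda(z)$, $z\in\T$. We call such a family a \emph{boundary condition}.

\begin{lemma}[A curve gives a disc]\label{lem:curve-disc}
If $(D_0,K)$ is not admissible, then there are a boundary condition $\Lambda$ and an analytic disc $f\not\equiv0$ with $f(0)=0$ and $f(z)\in\Lambda(z)$ for all $z\in\T$.
\end{lemma}

\begin{proof}
Let $Z$ be an alternating curve of degree $d$. The formula
\[
 f_0(e^{is})=\frac{\cos^ds\;Z(\tan s)}{\prod_{j=0}^d\sin(s-\arctan s_j)}
\]
defines a rational map that is real on $\T$ and vanishes at $0$ and $\infty$. Its poles are simple and lie at the $2d+2$ points $\tau_\nu=\pm e^{i\arctan s_j}$. Hence
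\[
 f_0(z)=i\sum_\nu\frac{\tau_\nu+z}{\tau_\nu-z}\,v_\nu,\qquad v_\nu\in\pm\Gamma,\qquad\sum_\nu v_\nu=0.
\]
Between any two consecutive poles there is a point at which $f_0\in G$. Mark one such point whenever the two vectors $v_\nu$ have opposite signs on $K$. Let $h$ be a smooth real function on $\T$ that has simple zeros at the marked points, has no other zeros, and has the sign of $v_\nu$ at $\tau_\nu$. Both signs occur because $\sum v_\nu=0$, so we can take $h$ to have mean zero.

Let $\chi_\nu\ge0$ be smooth, of mean one, and supported in a short arc about $\tau_\nu$. For $\eps>0$ put
\[
 v=\eps+\sum_\nu\frac{\chi_\nu v_\nu}{h},\qquad f=\mathcal S[hv].
\]
Then $v$ is a smooth map into $\Gamma$, $f\not\equiv0$, and $f(0)=0$. At a marked point $f$ is real, and it tends to $f_0$ as $\eps$ and the arcs shrink. We may therefore assume that $f\in G$ at the marked points. Choose a smooth map $x:\T\to D_0$ such that $f(z)$ vanishes at $x(z)$ whenever $z$ is marked. Then
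\[
 \kappa=\frac{(\Real f)(x)}{h\,v(x)}
\]
is smooth on $\T$, and $f\in\Lambda(x,v,\kappa)$ there.
\end{proof}

For the converse we enlarge $W$ to an open set. For $\xi\in V$ let
\[
 \|\xi\|=\max_K|\xi|,\qquad \mu(\xi)=\min\Bigl\{\sup_{D_0}\xi,\ \sup_{D_0}(-\xi)\Bigr\}.
\]
Then $G=\{\mu>0\}$ and $|\mu(\xi+b)-\mu(\xi)|\le\|b\|$. Put
\[
 U=T\cup(-T)\cup\{\xi+i\eta:\ 2\|\eta\|<\mu(\xi)\}.
\]
This is a connected open set that contains $W$, omits the origin, and is invariant under multiplication by nonzero real numbers.

\begin{lemma}[Zero-free discs]\label{lem:zero-free}
Let $(D_0,K)$ be admissible. Let $f$ be an analytic disc and $\theta:[0,2\pi]\to\R$ a continuous function such that
\[
 e^{-i\theta(s)}f(e^{is})\in U\quad\text{for all }s,\qquad \theta(2\pi)-\theta(0)=-j\pi,
\]
where $j\ge0$ is an integer. Then $j=0$, and $f$ has no zero.
\end{lemma}

\begin{proof}
Extend $\theta$ to $\R$ by $\theta(s+2\pi)=\theta(s)-j\pi$. The function $\theta(2s)+js$ is $2\pi$-periodic, so it is uniformly close to $\Imag P(e^{is})$ for some polynomial $P$. The disc $e^{-P(z)}z^jf(z^2)$ then maps $\T$ into $U$, and it has a zero if the conclusion fails. After an automorphism of $\mathbb D$ and an approximation, it is therefore enough to rule out a polynomial map $f$ with $f(\T)\subset U$ and $f(0)=0$.

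Write $f(e^{is})=\xi(s)+i\eta(s)$. The compact set where $\eta\notin\pm\Gamma$ lies in the open set where $2\|\eta\|<\mu(\xi)$. Hence it lies in the interior of a set $J$ on which this inequality holds, and which is either the whole circle or a finite union of disjoint closed arcs. Choose a smooth real function $\beta$ on $J$ with $\|\eta\|<\beta<\mu(\xi)$.

We define a smooth map $b$ from the circle to $V$. Outside $J$ let $b=0$. Near an endpoint of $J$, one of the vectors $\eta$ and $-\eta$ lies in $\Gamma$; call it $\eta^+$. Moving inward from the endpoint, first let $b=\lambda\eta^+$, where $\lambda$ increases from $0$ to $2$ and passes $1$ with nonzero derivative. Next let $b$ pass by convex combinations from $2\eta^+$ to the constant affine function $\beta(s)$. On the rest of $J$ let $b=\beta$. This map has three properties:
\begin{enumerate}
\item[(1)] $\|b\|<\mu(\xi)$ on $J$;
\item[(2)] on the closure of the complement of $J$, one of $b+\eta$ and $b-\eta$ lies in $\Gamma$ and the other in $-\Gamma$;
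\item[(3)] each of $b+\eta$ and $b-\eta$ lies in $\pm\Gamma$ except at finitely many zeros, where its derivative lies in $\pm\Gamma$.
\end{enumerate}
All three survive a $C^1$-small change of $b$ that keeps its values at the zeros in (3). We may thus take $b$ to be a trigonometric polynomial.

For a large integer $M$ put
\[
 Z(s)=b(s)+\Real\bigl(e^{-iMs}f(e^{is})\bigr)=b(s)+\xi(s)\cos Ms+\eta(s)\sin Ms.
\]
Since $f(0)=0$, this trigonometric polynomial has degree at most $M-1$. At the $2M$ zeros of $\cos Ms$ it lies in $\pm\Gamma\cup\{0\}$ by (3), and it does not vanish at all of them.

Consider the interval between two consecutive zeros of $\cos Ms$. If its midpoint lies in $J$, then $Z=b\pm\xi\in G$ there, by (1). Otherwise fix $x_0\in D_0$. By (2) and uniform continuity, the numbers $Z(s)(x_0)$ have opposite signs at the two ends when $M$ is large. In both cases the interval contains a point where $Z\in G\cup\{0\}$.

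Substitute $t=\tan(s/2)$ and multiply by $(1+t^2)^{M-1}$. We obtain a nonzero polynomial map of degree at most $d=2M-2$ whose values lie alternately in $\pm\Gamma\cup\{0\}$ and $G\cup\{0\}$ at $4M-1=2d+3$ or more real points. By Lemma~\ref{lem:det}, this contradicts admissibility.
\end{proof}

\section{Zero-free discs produce a Stein domain}

J\"oricke \cite{Joricke} described envelopes of holomorphy as spaces of equivalence classes of analytic discs, using discs with trees attached. We follow that idea. Our discs carry a marked point and a phase, and we prove what is needed directly. The substitution of a high power $z^M$ in Lemma~\ref{lem:glue} is the device of Poletsky \cite{Poletsky} and of Bu and Schachermayer \cite{BS}.

\begin{proposition}\label{prop:stein}
Let $(D_0,K)$ be admissible. Then there is a Stein Riemann domain $\pi:Y\to\VC$ with
\begin{enumerate}
\item[(a)] a holomorphic action of $\C^*$ such that $\pi(\lambda\cdot y)=\lambda\pi(y)$;
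\item[(b)] a holomorphic involution $\iota$ without fixed points that commutes with this action and satisfies $\pi\circ\iota=\pi$;
\item[(c)] a continuous section $\sigma:U\to Y$ with $\sigma(r\zeta)=r\cdot\sigma(\zeta)$ for $r>0$ and $\sigma(-\zeta)=\iota\bigl((-1)\cdot\sigma(\zeta)\bigr)$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Call a loop in $\VC$ \emph{fillable} if, for every $\eps>0$, some orientation-preserving reparametrization of it is uniformly within $\eps$ of the boundary values of an analytic disc. We need two facts.

First, a path $\gamma:[-1,1]\to\VC$ followed by its reverse is fillable. Indeed, approximate $\gamma$ by a polynomial and compose with a conformal map of $\mathbb D$ onto a narrow ellipse around $[-1,1]$.

Second, inserting one fillable loop into another at a common point gives a fillable loop. Let $\phi_1$ and $\phi_2$ be approximating discs, with the common point at the parameters $\tau\in\T$ and $1$, respectively. Let $\alpha$ be an automorphism of $\mathbb D$ that is close to $1$ outside a small neighborhood of $\tau$. Then the boundary of
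\begin{equation}\label{eq:splice}
 \phi_1+\phi_2\circ\alpha-\phi_2(1)
\end{equation}
approximates the combined loop. Note that this disc is close to $\phi_1$ on $\Db$ outside that neighborhood.

Call a loop \emph{thin} if both it and its reverse are fillable. By these two facts, thin loops are preserved by concatenation and by conjugation with a path.

Let $\mathscr P$ be the set of triples $p=(f,\theta,a)$, where $f$ is an analytic disc, $\theta:\T\to\R$ is continuous, $e^{-i\theta}f\in U$ on $\T$, and $a\in\Db$. We use the uniform norms of $f$ and $\theta$ to topologize $\mathscr P$. Put
\[
 e(p)=f(a),\qquad r(p)=\min_\T\dist(e^{-i\theta}f,\VC\setminus U),\qquad \iota p=(f,\theta+\pi,a).
\]
For $\zeta\in\VC$ with $|\zeta|<r(p)$, let $p+\zeta=(f+\zeta,\theta,a)$.

Two triples $(f,\theta,a)$ and $(f',\theta',a')$ are \emph{adjacent} if $a,a'\in\T$, $f(a)=f'(a')$ and $\theta(a)=\theta'(a')$. A \emph{chain} is a finite sequence of paths in $\mathscr P$ in which the end of each path is adjacent to the beginning of the next. We call these transitions \emph{jumps}. Applying $e$ to a chain gives a continuous path in $\VC$, its \emph{trace}. Write $p\sim q$ if some chain from $p$ to $q$ has a thin loop as its trace. This is an equivalence relation, and conjugation gives the rule
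\begin{equation}\label{eq:pairs}
 \text{if $p_t,q_t$ are paths with $e(p_t)=e(q_t)$ for all $t$, and $p_0\sim q_0$, then $p_1\sim q_1$.}
\end{equation}

Let $X=\mathscr P/{\sim}$ and $\pi[p]=e(p)$. For each $p$, the map
\[
 \sigma_p(\zeta)=[\,p+(\zeta-e(p))\,]
\]
is a section of $\pi$ over the ball $|\zeta-e(p)|<r(p)$. By \eqref{eq:pairs}, two such sections that agree at one point agree on the intersection of their balls. They therefore make $X$ a Hausdorff space on which $\pi$ is a local homeomorphism. If $q$ is near $p$ and $q_t$ is the segment from $p$ to $q$, then the path $q_t+(e(q)-e(q_t))$ has constant trace. Hence
\begin{equation}\label{eq:near}
 [q]=\sigma_p(e(q))\qquad\text{for all $q$ near $p$},
\end{equation}
and the quotient map is continuous. Every triple can be joined to one with $a=1$, which is adjacent to a triple with constant $f$ and $\theta$. The latter triples form a connected set because $U$ is connected. Thus $X$ is a Riemann domain, and $\iota$ acts on it.

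\begin{lemma}[Gluing]\label{lem:glue}
Let $(D_0,K)$ be admissible.
\begin{enumerate}
\item[(a)] No power $\iota^j$ with $j\ne0$ has a fixed point in $X$.
\item[(b)] If $\phi$ is an analytic disc, every lift of $\phi|_\T$ to $X$ extends to a lift of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use one construction. Let $p_s=(f_s,\theta_s,a_s)$, $0\le s\le2\pi$, be a chain from $p_0$ to $\iota^{-j}p_0$ with fillable trace. Put $c=\inf_sr(p_s)>0$. Below, $C$ denotes constants that depend only on the number of jumps. Given $\eps>0$, parametrize the chain and choose an analytic disc $\phi'$ so that
\[
 |\phi'(e^{is})-f_s(a_s)|<\eps.
\]
We may assume that the jumps occur at distinct interior points $s_\nu\in2\pi\mathbb Q$.

Choose $u_s\in\T$, continuous between the jumps, such that $u_0=u_{2\pi}$ and $u_s$ has the same one-sided limits as $a_s$ at each jump. For $\rho<1$ put
\[
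 \alpha_s(w)=\frac{u_sw+\rho a_s}{1+\rho\,\overline{a_s}\,u_sw},\qquad
 \psi_s(w)=f_s(\alpha_s(w))-f_s(\rho a_s).
\]
On either side of a jump, $\alpha_s(w)=a_s(w+\rho)/(1+\rho w)$. If $\rho$ is close to $1$, then $|f_s(\rho a_s)-f_s(a_s)|<\eps$ for all $s$, and $|\psi_s(w)|<\eps$ when $s$ is near a jump and $\Real w\ge-1/2$. Approximate $\psi_s$ within $\eps$ by polynomials $\widetilde\psi_s$ of bounded degree and without constant term, whose coefficients are periodic in $s$ and smooth up to the jumps. The Schwarz lemma on $|w|\le1/2$ gives
\[
 |\widetilde\psi_s(w)|\le4\eps|w|\qquad\text{for $s$ near a jump and }\Real w\ge0.
\]

Let $M$ be a large integer with $e^{iMs_\nu}=1$ for all $\nu$. Choose a smooth function $0\le\chi(s)\le1$ that vanishes near each $s_\nu$, equals $1$ at distance at least $1/M$ from them, and satisfies $|\chi'|\le2M$. For $z=re^{is}\in\Db$ put $\Psi(z)=\chi(s)\widetilde\psi_s(z^M)$. Then
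\[
 |\partial\Psi/\partial\bar z|\le4\eps Mr^{M-1}\sum_\nu\mathbf 1_{\{|s-s_\nu|\le1/M\}}+C'r^{M-1},
\]
where $C'$ does not depend on $M$. We estimate the convolution of the right-hand side with $1/|z|$. The second term contributes $o(1)$ uniformly as $M\to\infty$. For the first, cut each sector into pieces of radial length $1/M$. The kernel has integral $O(1/M)$ over each piece, and $r^{M-1}=O(e^{-l})$ on the $l$th piece from $\T$. The contribution is thus at most $C\eps$. Subtracting the Cauchy transform of $\partial\Psi/\partial\bar z$ from $\phi'+\Psi$, we obtain for large $M$ an analytic disc $g$ with
\begin{equation}\label{eq:glued}
 |g(z)-\phi'(z)-\psi_s(z^M)|\le C\eps\qquad(z=re^{is}\in\Db).
\end{equation}
In particular, $g(e^{is})$ is within $C\eps$ of $f_s(\alpha_s(e^{iMs}))$. The function
\[
 \theta(s)=\theta_s(\alpha_s(e^{iMs}))
\]
is continuous, because $\alpha_s(1)=a_s$ on both sides of a jump, and $\theta(2\pi)-\theta(0)=-j\pi$. For small $\eps$, the points $e^{-i\theta(s)}g(e^{is})$ lie in $U$, at distance at least $c/2$ from its complement.

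(a) If a nonzero power of $\iota$ fixes $[p_0]$, then $p_0\sim\iota^{-j}p_0$ for some $j>0$. The resulting $g$ and $\theta$ contradict Lemma~\ref{lem:zero-free}.

(b) By compactness, the given lift extends to a collar $r_1\le|z|\le1$. Divide $\T$ into finitely many arcs, with $1$ interior to one of them, on each of which the lift has the form $\sigma_p\circ\phi$. On such an arc take the path $p+(\phi(z)-e(p))$. At each division point, join the two equivalent triples by a chain with thin trace. This gives a closed chain, based at a triple $p_0$ that represents the lift at $z=1$. Its trace is $\phi|_\T$ with finitely many thin loops inserted.

Given $\eps$, choose $r_0\in(r_1,1)$ so that $|\phi(r)-\phi(1)|<\eps$ for $r_0\le r\le1$. By \eqref{eq:splice}, we can carry out the construction, with $j=0$, using a disc $\phi'$ that is within $\eps$ of $\phi$ on $\{|z|\le r_0\}\cup[0,1]$. Put $q_z=(g,\theta,z)$, so that $r(q_z)\ge c/2$. For large $M$, \eqref{eq:glued} gives $|g-\phi|\le C\eps$ on $|z|\le r_0$. Hence
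\begin{equation}\label{eq:inner-lift}
 z\longmapsto[\,q_z+(\phi(z)-g(z))\,]
\end{equation}
is a lift of $\phi$ on that disc. It remains to check that it agrees with the lift on the collar at one point.

For $r_0\le r\le1$ let $p'_r=(f_0,\theta_0,\alpha_0(r^M))$. By \eqref{eq:glued}, $|g(r)-e(p'_r)|\le C\eps$. The paths $p'_r$ and $q_r+(e(p'_r)-g(r))$ have the same trace and are adjacent at $r=1$. By \eqref{eq:pairs} they are equivalent at $r=r_0$, and they remain so when both are translated by $\phi(r_0)-e(p'_{r_0})$, a vector of length at most $C\eps$. The value of \eqref{eq:inner-lift} at $r_0$ is therefore represented by $p'_{r_0}+(\phi(r_0)-e(p'_{r_0}))$. This triple is arbitrarily close to $p_0$ when $\eps$ is small, $\rho$ is near $1$ and $M$ is large. By \eqref{eq:near} its class is $\sigma_{p_0}(\phi(r_0))$, which is also the value of the lift on the collar.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
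By Lemma~\ref{lem:zero-free}, $0\notin\pi(X)$, so $\Delta$ is finite on $X$. Let $\phi:\Db\to X$ be a lift of an analytic disc, and let $P$ be a polynomial with $|e^P|<\Delta\circ\phi$ on $\T$. For $|\zeta|<1$, the boundary of the disc $\pi\circ\phi+e^P\zeta$ has a lift that depends continuously on $\zeta$ and equals $\phi|_\T$ for $\zeta=0$. By Lemma~\ref{lem:glue}(b) these lifts extend to $\Db$. The extensions also depend continuously on $\zeta$, since a lift persists under small perturbations and is determined by its boundary values. Their centers form a section through $\phi(0)$ over a ball of radius $|e^{P(0)}|$. Thus $|e^{P(0)}|\le\Delta(\phi(0))$, which proves that $-\log\Delta$ is plurisubharmonic.

By Lemma~\ref{lem:glue}(a), the translates of a section $\sigma_p$ by the powers of $\iota$ have disjoint images. Hence $X$ covers the Riemann domain $Y=X/\langle\iota^2\rangle$, and the two have the same boundary distance. So $Y$ is Stein, and $\iota$ induces an involution of $Y$ without fixed points.

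The group $\C$ acts on $\mathscr P$ by $w\cdot(f,\theta,a)=(e^wf,\theta+\Imag w,a)$. This action preserves $\sim$ and commutes with $\iota$, and $2\pi i$ acts as $\iota^2$. It therefore induces a continuous action of $\C^*$ on $Y$. That action covers scalar multiplication, so it is holomorphic. Finally, let $\sigma(\zeta)$ be the class of the triple $(\zeta,0,0)$, whose disc is constant. The identities in (c) follow from the definitions.
\end{proof}

\section{Sufficiency}

\begin{proposition}\label{prop:sufficiency}
If $(D_0,K)$ is admissible, then condition \textup{(i)} of Theorem~\ref{thm:main} holds for every open set $D\supset K$.
\end{proposition}

\begin{proof}
Let $Y$ be as in Proposition~\ref{prop:stein}, with the Lebesgue measure pulled back by $\pi$. We use H\"ormander's estimate in the following form; see \cite[Theorem~4.4.2]{HormanderSCV} and, for Stein manifolds, \cite{Demailly}. If $\varphi$ is plurisubharmonic on $Y$ and $\omega$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-\varphi}<\infty$, then $\bar\partial v=\omega$ has a solution with $\int|v|^2e^{-\varphi}(1+|\pi|^2)^{-2}<\infty$.

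Fix $y_0\in Y$ and a smooth function $\chi$ that equals $1$ near $y_0$ and is supported in a small ball about $y_0$. Take $\omega=\bar\partial\chi$ and $\varphi=2N\log|\pi-\pi(y_0)|$. The solution $v$ vanishes at $y_0$ and at $\iota y_0$, since $e^{-\varphi}$ is not integrable near these points. Thus $h=(\chi-v)-(\chi-v)\circ\iota$ is holomorphic, $h(y_0)=1$, and
\begin{equation}\label{eq:L2}
 h\circ\iota=-h,\qquad\int_Y|h|^2(1+|\pi|^2)^{-N-2}<\infty.
\end{equation}
Replace $h$ by one of its nonzero Fourier components under the action of $\T$. Then \eqref{eq:L2} still holds, and $h$ is homogeneous of integer degree under $\C^*$.

Since $h\circ\iota=-h$, the function $h$ is not a polynomial in $\pi$. It therefore has nonzero partial derivatives of every order. Choose one, $H$, that is homogeneous of degree $-M$ with $M\ge m$. Then $H\circ\iota=-H$, so Proposition~\ref{prop:stein}(c) gives
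\[
 H(\sigma(-\zeta))=(-1)^{M+1}H(\sigma(\zeta)).
\]
Let $L$ be a nonzero linear form on $\VC$, and define a function on $U$ by
\[
 F=\begin{cases}
 L^{M-m}\,(H\circ\sigma),& m\text{ even},\\
 L^{2M-m}\,(H\circ\sigma)^2,& m\text{ odd}.
 \end{cases}
\]
In both cases $F$ is nonzero, holomorphic, odd, and positively homogeneous of degree $-m$. Cauchy's estimates on balls in $T$, together with \eqref{eq:L2}, give \eqref{eq:growth}. Since $T\cup G\subset U$, Lemma~\ref{lem:return} applies.
\end{proof}

\section{Necessity and the main theorem}

A \emph{frame} for a boundary condition $\Lambda$ is a continuous map $R:\Db\to GL(\VC)$, holomorphic in $\mathbb D$, with $R(z)V=\Lambda(z)$ for $z\in\T$. In the classical terminology \cite{Vekua}, a frame exists when all partial indices of the Riemann--Hilbert problem are zero. If an analytic disc $f$ satisfies $f(z)\in\Lambda(z)$ on $\T$, then $R^{-1}f$ is real on $\T$ and hence constant. Thus
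\begin{equation}\label{eq:solutions}
 f=R\xi\qquad\text{for some }\xi\in V.
\end{equation}
In particular, frames are unique up to a constant right factor in $GL(V)$.

\begin{proposition}[Frames]\label{prop:frames}
Suppose that a nonzero smooth function $u$ supported in $K$ has integral zero over every $k$-plane that meets $D_0$. Then every boundary condition has a frame.
\end{proposition}

\begin{proof}
Let $F=F_u$ on $T$ and $F(\zeta)=-F_u(-\zeta)$ on $-T$. By Lemma~\ref{lem:transfer}, the two pieces have the same continuous boundary values on $G$. By the edge-of-the-wedge theorem \cite[\S27]{Vladimirov}, they have a common holomorphic extension to a ball about each point of $G$. Let $\pi:\mathcal E\to\VC$ be the Riemann domain of existence of $F$, that is, the space of all germs obtained from $F$ by analytic continuation. Taking germs gives a continuous section of $\pi$ over the set $W$ in \eqref{eq:W}. We call it the canonical section.

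Every germ in $\mathcal E$ is nonzero and satisfies Euler's equation of degree $-m$. Hence no germ lies over the origin, and $\Delta$ is finite. Moreover, the positive dilations act continuously on $\mathcal E$, and $\Delta$ is homogeneous of degree one under them.

Join the given data $(x,v,\kappa)$ to constant data by a line segment. This gives boundary conditions $\Lambda_t$, $0\le t\le1$, where $\Lambda_0$ is constant and $\Lambda_1$ is the given one. The frames for $\Lambda_0$ exist and are constant.

The set of $t$ for which there is a frame is open, and frames can locally be chosen continuously in $t$. Indeed, let $R$ be a frame for $\Lambda_{t_1}$; it is smooth on $\Db$ by \eqref{eq:decay} below. For $t$ near $t_1$,
\[
 R(z)^{-1}\Lambda_t(z)=\{\xi+iE_t(z)\xi:\xi\in V\},
\]
where $E_t$ is a real matrix function that tends to zero in $C^1(\T)$ as $t\to t_1$. The equation $g=I+\mathcal S[E_t\Real g]$ is solved by contraction in the algebra of absolutely convergent Fourier series. Its solution is close to $I$, so $Rg$ is a frame for $\Lambda_t$.

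We also need a uniform estimate. Let $f$ be an analytic disc with $f(z)\in\Lambda_t(z)$ on $\T$. With $A$ as in \eqref{eq:A}, this condition reads $\overline f=Bf$, where $B=\overline AA^{-1}$ is smooth in $(t,z)$. The Fourier coefficients thus satisfy $\overline{\widehat f(j)}=\sum_{l\ge0}\widehat B(-j-l)\widehat f(l)$ for $j\ge0$. For every $q$ it follows that
\begin{equation}\label{eq:decay}
 |\widehat f(j)|\le C_q(1+j)^{-q}\|f\|_{L^2(\T)},
\end{equation}
uniformly in $t$, where $\T$ has normalized arc length. The solutions with $\|f\|_{L^2(\T)}=1$ are therefore bounded in $C^1(\Db)$. Each of them has $|f|\ge1/2$ at some point of a fixed compact subset of $\mathbb D$. The Poisson inequality for $\log|f|$ at that point gives
\begin{equation}\label{eq:log}
 \frac1{2\pi}\int_\T\log|f|\,|dz|\ge-C.
\end{equation}

Suppose now that some $\Lambda_t$ has no frame, and let $t_*>0$ be the least such $t$. Patching the local choices gives frames $R_t$ that are continuous in $t\in[0,t_*)$. By the Gram--Schmidt process we may assume that $\|R_t\xi\|_{L^2(\T)}=|\xi|$ for $\xi\in V$.

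We claim that the discs $R_t(\cdot)\xi$, for $t<t_*$ and unit vectors $\xi\in V$, have lifts to $\mathcal E$ that are jointly continuous and agree with the canonical section on $\T$. Their boundaries lie in $W$ by \eqref{eq:W}, and for $t=0$ the discs are constant. On a compact interval of $t$, the function $\Delta$ has a positive lower bound on the lifted boundaries. By the maximum principle for $-\log\Delta$, the same bound holds on every disc already lifted. The lifts can therefore be continued in steps of fixed length in $t$, and uniqueness keeps them canonical on $\T$. This proves the claim.

By compactness and homogeneity, $\Delta\ge c|\zeta|$ at the canonical lift of every nonzero $\zeta\in\Lambda_t(z)$, with $c>0$ independent of $t\in[0,1]$ and $z\in\T$. Subharmonicity of $-\log\Delta$ on the lifted discs and \eqref{eq:log} now give a constant $c'>0$ such that
\begin{equation}\label{eq:center}
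 \Delta\ge c'\quad\text{at the lift of }R_t(0)\xi\qquad(t<t_*,\ |\xi|=1).
\end{equation}

By \eqref{eq:decay}, $R_t$ converges uniformly to some $R$ along a sequence $t\uparrow t_*$, and $R(z)V\subset\Lambda_{t_*}(z)$ on $\T$. By \eqref{eq:A}, $\det R$ is a real multiple of $\kappa+i$ at each point of $\T$, where $\kappa$ belongs to the data at $t_*$. The function $\arg(\kappa+i)\in(0,\pi)$ is smooth, so $e^{-\mathcal S[\arg(\kappa+i)]}\det R$ is holomorphic and real on $\T$, and hence constant. If the constant were nonzero, $R$ would be a frame. Therefore $R(0)$ is singular.

By \eqref{eq:center}, the map $\xi\mapsto R(0)\xi$ still has a lift on the unit sphere of $V$. Dilation extends this lift to $V\setminus\{0\}$. As no germ lies over the origin, $R(0)$ has no real null vector. Thus $R(0)(\xi_1+i\xi_2)=0$ for some linearly independent $\xi_1,\xi_2\in V$. Since $N\ge3$, there is a vector $\xi_3\in V$ independent of both. For $\lambda\in\C$ put $\xi(\lambda)=\xi_3+(\Real\lambda)\xi_2-(\Imag\lambda)\xi_1$. Then
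\[
 R(0)\xi(\lambda)=R(0)\xi_3+\lambda R(0)\xi_2
\]
is holomorphic in $\lambda$ and has a lift to $\mathcal E$. Along this lift, $F$ and each of its partial derivatives are entire functions of $\lambda$. By homogeneity they are $O(|\lambda|^{-m})$, so they vanish. Hence $\mathcal E$ contains the zero germ, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (iii) and (iv) are equivalent by Lemma~\ref{lem:det}, and (iii) implies (i) by Proposition~\ref{prop:sufficiency}. Clearly (i) implies (ii).

Let $u$ be as in (ii). Place the origin in $D_0$, choose $\lambda$ and $B$ as in \eqref{eq:room} with $\supp u$ in place of $K$, and take a mollifier $\varphi$ supported in $B$ with $u*\varphi\ne0$. By Fubini's theorem and continuity, $u*\varphi$ has integral zero over every $k$-plane that meets $\lambda D_0$. Thus $x\mapsto(u*\varphi)(\lambda x)$ satisfies (i).

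Finally, let $u$ be as in (i), and let $K\subset D$ be the convex hull of $\overline{D_0}\cup\supp u$. If $(D_0,K)$ were not admissible, Lemma~\ref{lem:curve-disc} would give a boundary condition and a nonzero solution $f$ with $f(0)=0$. By Proposition~\ref{prop:frames} and \eqref{eq:solutions}, $f=R\xi$ with $R(0)$ invertible and $\xi\ne0$. This is impossible, so (iii) holds.
\end{proof}

\section{Polarity, the simplex threshold, and the planar theorem}

For a bounded convex set $C$ with $0$ in its interior, let $C^\circ=\{y:x\cdot y\le1\text{ for all }x\in C\}$, and let $C^*$ be the interior of $C^\circ$.

\begin{corollary}[Polarity]\label{cor:polar}
If $0\in D_0$, the conditions of Theorem~\ref{thm:main} hold for $D_0\Subset D$ if and only if they hold for $D^*\Subset D_0^*$.
\end{corollary}

\begin{proof}
By symmetry it suffices to prove one implication. Let $K$ be as in (iv), and choose $\lambda>1$ with $\lambda K\subset D$. The pair $(\lambda D_0,\lambda K)$ is admissible. Put $K'=(\lambda D_0)^\circ$, so that $D^*\subset K'\subset D_0^*$. Up to positive factors, the affine functions positive on $K'$ are $y\mapsto1-x\cdot y$ with $x\in\lambda D_0$. The matrices for $(D^*,K')$ thus have entries $(1-x_i\cdot y_j)/(s_i-t_j)$, with $x_i\in\lambda D_0$ and $y_j\in D^*$. Transpose, replace $(s_i,t_i)$ by $(-t_i,-s_i)$, and reverse the order of the indices. Since $x\mapsto1-x\cdot y_j$ is positive on $\lambda K$, the result is a matrix for $(\lambda D_0,\lambda K)$, and so it is invertible.
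\end{proof}

\begin{corollary}[Homothetic simplices]\label{cor:simplex}
Let $D\subset\R^n$, $n\ge3$, be an open simplex with centroid $0$, and let $D_0=\delta D$ with $0<\delta<1$. The conditions of Theorem~\ref{thm:main} hold if $\delta<1/n$ and fail if $\delta\ge2/(n+3)$. In particular, for a tetrahedron in $\R^3$, uniqueness fails for lines, and likewise for planes, if and only if
\[
 \delta<\frac13.
\]
\end{corollary}

\begin{proof}
We may take $D$ to be regular. Its circumradius is $n$ times its inradius, so Remark~\ref{rem:ellipsoid} applies when $\delta<1/n$.

Next let $n=3$ and $\rho=1/\delta\in(1,3)$. We construct an alternating curve for $(\delta D,\overline D)$. Choose coordinates in which $P=D^\circ$ has vertices
\[
 (1,1,1),\quad(-1,-1,1),\quad(1,-1,-1),\quad(-1,1,-1).
\]
The function $\ell_y(x)=1-y\cdot x$ lies in $\Gamma$ if $y$ is interior to $P$, and in $G$ if $y\notin\rho P$. A point $y=(r,r,z)$ lies outside $\rho P$ if $2|r|>z+\rho$ or $z>\rho$.

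For $1\le h<\rho$ and $h<h'<h+2$, consider the ellipse of points $(r,r,z)$ with
\[
 r^2=\frac{(z+h)(h'-z)}{(1+h)(h'-1)}.
\]
It consists of two arcs from $(0,0,-h)$ to $(0,0,h')$, and each arc passes through a vertex of $P$ at height $z=1$. With $a=\rho-h$ and $b=\rho+h'$, the quotient $4r^2/(z+\rho)^2$ is largest at $z+\rho=2ab/(a+b)$. This height is below $1$, because $2ab/(a+b)\le(a+b)/2<\rho+1$. The largest value exceeds $1$ exactly when
\begin{equation}\label{eq:step}
 (h+h')^2-(1+h)(h'-1)(\rho-h)(\rho+h')>0.
\end{equation}
For $h'=h$ the left-hand side is $(h^2-\rho)^2+(3-\rho)(1+\rho)h^2$, which is positive. By compactness there are numbers
\[
 1=h_0<h_1<\dots<h_{L-1}<\rho<h_L
\]
such that each pair $(h_{j-1},h_j)$ satisfies \eqref{eq:step} and $h_j<h_{j-1}+2$.

Take the corresponding $L$ ellipses, and apply the symmetry $(y_1,y_2,y_3)\mapsto(y_1,-y_2,-y_3)$ of $P$ to those with even $j$. Each ellipse now starts where the preceding one ends. The first starts in $P$ and the last ends outside $\rho P$. Every arc visits first the complement of $\rho P$ and then $P$. A slight contraction about the origin preserves these properties and moves the points in $P$ into its interior.

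The functions $\ell_y$ along the $j$th ellipse are, up to positive factors, the values of a quadratic polynomial $A_{j-1}+B_j\tau+A_j\tau^2$, with the start at $\tau=0$ and the end at $\tau=\infty$. Here the polynomials have been scaled so that consecutive ones share the coefficient $A_j$. We join them at separated scales, as in patchworking:
\[
 Z(t)=\sum_{j=0}^L\eps^{j^2}A_jt^{2j}+\sum_{j=1}^L\eps^{j^2-j+1/2}B_jt^{2j-1}.
\]
As $\eps\to0$,
\[
 \eps^{j(j-1)}Z(\eps^{1/2-j}\tau)\longrightarrow\tau^{2j-2}(A_{j-1}+B_j\tau+A_j\tau^2).
\]
Fix a small $\eps$. Then $Z(0)\in\Gamma$. As $|t|$ grows along either half-line, $Z$ visits $G$ and then $\Gamma$, and does so $L$ times. Finally $Z(t)\in G$ for large positive $t$. This gives $4L+2$ alternating values, so $Z$ is an alternating curve of degree $2L$.

Now let $n\ge3$ be arbitrary. Let $\ell$ have the values $\alpha_i\ge0$ at the vertices of $D$, and let $x$ have barycentric coordinates $\beta_i\ge0$ in $\delta'\overline D$. Then
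\[
 \ell(x)=\frac{1-\delta'}{n+1}\Bigl(\sum_i\alpha_i+\gamma\sum_i\alpha_i\beta_i\Bigr),
 \qquad\gamma=\frac{(n+1)\delta'}{1-\delta'},
\]
and $\gamma>2$ exactly when $\delta'>2/(n+3)$. For $n=3$, the construction above and Lemma~\ref{lem:det} give a vanishing determinant for every $\gamma>2$. Setting $\alpha_i=\beta_i=0$ at all but four vertices transfers it to dimension $n$. Thus for every $\delta'\in(2/(n+3),1)$, a determinant \eqref{eq:det} vanishes with nonzero $\ell_i\ge0$ on $D$ and with $x_j\in\delta'\overline D$.

Suppose that $\delta\ge2/(n+3)$ and that $K\subset D$ is compact. Choose $\lambda<1$ with $K\subset\lambda D$, and then such a $\delta'$ with $\lambda\delta'<\delta$. The functions $\ell_i(\cdot/\lambda)$ and the points $\lambda x_j$ violate (iv).
\end{proof}

\begin{remark}[The planar theorem]\label{rem:plane}
For $n=2$, curves of degree two already force an ellipse. Theorem~\ref{thm:main} therefore gives a second proof of the criterion in \cite{Hagg} for bounded pairs $D_0\Subset D$.

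Suppose that $(D_0,K)$ has no alternating curve of degree two, and let $0\in D_0$. Choose a compact convex set $K_1\subset D$ with $K$ in its interior. Let $\lambda\in(0,1]$ be maximal such that an ellipse $E$ lies between $K_0=\lambda\overline{D_0}$ and $K_1$, and suppose that $\lambda<1$. Take affine coordinates in which $E$ is the unit disc. For $j=0,1$, let $S_j$ be the set of angles $s$ for which the tangent line $x_1\cos s+x_2\sin s=1$ supports $K_j$. These closed sets are disjoint. The lines from $S_1$ miss $K$, and those from $S_0$ meet $D_0$.

The tangent lines form a curve of degree two in $\tan(s/2)$, so there are no six angles lying alternately in $S_0$ and $S_1$. Hence some trigonometric polynomial $q$ of degree at most two is positive on $S_0$ and negative on $S_1$. There are ellipses with support function $1+\eps q+O(\eps^2)$. For small $\eps>0$ they lie in $K_1$ and contain $K_0$ in their interior, which contradicts maximality. Thus $\lambda=1$.
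\end{remark}

\section{Further questions}

We have not decided for which $n\ge3$ condition (iii) forces an ellipsoid between $D_0$ and $D$. Theorem~\ref{thm:main} shows that this question, posed in \cite{Hagg} for the X-ray transform, has the same answer for every $k$, and turns it into a question about real rational curves. Corollary~\ref{cor:simplex} gives an affirmative answer for homothetic tetrahedra with a common centroid. For simplices in dimension $n\ge4$, it places the threshold between $1/n$ and $2/(n+3)$ but does not determine it.

In the plane only the determinants of size three are needed. It would be useful to know, for $n\ge3$ and a given $\eps>0$, what size decides the criterion up to a dilation of $D$ by the factor $1+\eps$.

\end{document}
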